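\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Msf}{\mathsf{M}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Xsf}{\mathsf{X}}
\newcommand{\Ysf}{\mathsf{Y}}
\newcommand{\Ide}{\mathsf{I}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
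\newtheorem*{theorem*}{Theorem}

\title{The classification of the Katsura-Exel-Pardo groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Katsura-Exel-Pardo groupoids of finite, irreducible, pseudo free pairs of matrices, up to Kakutani equivalence and up to isomorphism, by flow equivalence of matrices over a semiring of bisets. This is a case of a theorem for all finitely generated self-similar groups, which also classifies their Röver-Nekrashevych groups. For matrices with large entries the invariant is purely algebraic. We show that the classification contains the conjugacy problem for shifts of finite type, and that it is undecidable.
\end{abstract}

\section*{Introduction}

Katsura \cite{Kat} attached to a pair of integer matrices $\Asf,\Bsf$ a $C^*$-algebra, and obtained in this way models for all stable UCT Kirchberg algebras. Exel and Pardo \cite{EP} showed that this algebra comes from a groupoid $\G_{\Asf,\Bsf}$, built from a self-similar action of $\ZZ$ on a graph. For \emph{pseudo free} pairs, those in which $\Asf$ and $\Bsf$ have the same zero entries, Ortega \cite{Ort} computed the homology of $\G_{\Asf,\Bsf}$ from the kernels and cokernels of $\Ide-\Asf$ and $\Ide-\Bsf$.

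Ortega presented his computation as a first step towards a classification of these groupoids. The model was the theorem of Matsumoto and Matui \cite{MM}: irreducible Cuntz-Krieger groupoids are Kakutani equivalent exactly when the shifts are flow equivalent, and so, by Franks \cite{Fr}, they are classified by $\coker(\Ide-\Asf)$ and $\det(\Ide-\Asf)$. In the present paper we carry out the classification for finite irreducible matrices.

Let $R$ be the ring with $\ZZ$-basis the symbols $[a,b]$, for integers $a\geq1$ and $b\neq0$, and with product
\begin{equation}\label{product}
[a,b][c,d]=g\,[ac/g,\,bd/g]\,,\qquad g=\gcd(b,c)\,.
\end{equation}
Let $R^+$ consist of the elements with non-negative coefficients. A pseudo free pair gives a matrix $\Msf(\Asf,\Bsf)$ over $R^+$. Its $(i,j)$ entry is $g\,[\Asf_{i,j}/g,\Bsf_{i,j}/g]$ with $g=\gcd(\Asf_{i,j},\Bsf_{i,j})$, or $0$ if $\Asf_{i,j}=0$. Square matrices over $R^+$ are \emph{flow equivalent} if they are joined by a chain of permutations of the indices and moves
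\begin{equation}\label{move}
\begin{pmatrix}\Nsf&\Xsf\\ \Ysf&0\end{pmatrix}\longleftrightarrow \Nsf+\Xsf\Ysf\,,
\end{equation}
with all blocks over $R^+$. Through the homomorphism $[a,b]\mapsto a$, a chain from $\Msf(\Asf,\Bsf)$ to $\Msf(\Asf',\Bsf')$ induces an isomorphism $\coker(\Ide-\Asf)\cong\coker(\Ide-\Asf')$, where matrices act on row vectors. The chain is \emph{unital} if this isomorphism matches the classes of the vectors $(1,\ldots,1)$. Our Main Theorem is the following.

\begin{theorem*}
Let $(\Asf,\Bsf)$ and $(\Asf',\Bsf')$ be pseudo free pairs of finite matrices, where $\Asf$ and $\Asf'$ are irreducible and are not permutation matrices. Then $\G_{\Asf,\Bsf}$ and $\G_{\Asf',\Bsf'}$ are Kakutani equivalent if and only if $\Msf(\Asf,\Bsf)$ and $\Msf(\Asf',\Bsf')$ are flow equivalent over $R^+$. The groupoids are isomorphic if and only if the flow equivalence can be chosen unital.
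\end{theorem*}

The theorem has four consequences.
\begin{enumerate}
\item There is a determinant invariant in the group ring $\ZZ[\QQ^\times]$, which specializes to both $\det(\Ide-\Asf)$ and $\det(\Ide-\Bsf)$ (Corollary \ref{det}).
\item The groupoids $\G_{2\Asf,\Asf}$ and $\G_{2\Asf',\Asf'}$ are Kakutani equivalent if and only if the two-sided shifts of $\Asf$ and $\Asf'$ are \emph{conjugate} (Corollary \ref{williams}).
\item For matrices $\Msf$ with large entries, the stable elementary equivalence class of $\Ide-\Msf$ is a complete invariant, and every class occurs (Theorem \ref{franks}). This extends the theorem of Franks.
\item Kakutani equivalence of the groupoids $\G_{\Asf,\Bsf}$ is undecidable, even when the homology and the determinant are fixed (Theorem \ref{undec}). So no invariant whose values can be computed and compared is complete.
\end{enumerate}

Most of the proof does not depend on the group being $\ZZ$. Theorem \ref{general} gives the same classification for self-similar actions of arbitrary finitely generated groups on finite irreducible graphs, with bisets as matrix entries. The actions need not be contracting and the groupoids need not be Hausdorff. As a result, two Röver-Nekrashevych groups of finitely generated self-similar groups are isomorphic exactly when their bisets are unitally flow equivalent (Corollary \ref{RN}).

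For trivial groups, Theorem \ref{general} recovers the result of \cite{MM} in terms of the moves of Parry and Sullivan \cite{PS}, and its graded part goes back to Carlsen and Rout \cite{CR}. We borrow from \cite{MM,CEOR} the idea of making a cocycle positive, from Williams and Wagoner \cite{Wil,Wag} the interpolation between two Markov partitions by joins, and from \cite{Fr,BS} the use of positive row and column operations. That splittings preserve the equivalence class is known in related settings \cite{BMR,HW}; the content of our theorem is that the move \eqref{move} accounts for \emph{every} equivalence. The closest work with non-trivial groups is that of Nekrashevych \cite{Nek18} on expanding self-coverings, which we discuss in Example \ref{torus} and do not use. Infinite and reducible matrices are not treated here.

The paper is organized as follows. Section 1 introduces matrices of bisets and their groupoids. Section 2 proves the general theorem. There we compare two self-similar structures inside one skew product, by means of families of bisections that we call frames. Section 3 deduces the Main Theorem and its four consequences, and section 4 concerns Röver-Nekrashevych groups.

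\section{Basics on self-similar systems.}

Our groupoids are étale, with totally disconnected Hausdorff unit space. By a \emph{bisection} we always mean a compact open one. We write $\G_U$ for the restriction of $\G$ to $U\subseteq\G^{(0)}$. A bisection with source $U$ and range $U'$ is said to \emph{move} $U$ onto $U'$; it induces an isomorphism $\G_U\cong\G_{U'}$. Two groupoids are \emph{Kakutani equivalent} if they have isomorphic restrictions to full clopen subsets.

A \emph{$(G,H)$-biset} will mean a set with commuting actions of $G$ on the left and $H$ on the right, where the right action is free and has finitely many orbits \cite{Nek05}. Given finite families of groups $(G_v)$ and $(H_w)$, a \emph{matrix of bisets} $\Xsf$ has a possibly empty $(G_v,H_w)$-biset $\Xsf_{v,w}$ in each position. Matrices are added by disjoint union, and multiplied by
$$(\Xsf\Ysf)_{v,u}=\bigsqcup_w\Xsf_{v,w}\times_{H_w}\Ysf_{w,u}\,.$$
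Counting right orbits gives an integer matrix $A(\Xsf)$, and this respects sums and products.

A \emph{system} is a square matrix of bisets $\Msf$ over a family $(G_v)_{v\in V}$. Systems are identified if they agree after relabelling the vertices and applying isomorphisms of groups and bisets. An element $\xi\in(\Msf^n)_{v,w}$ is a \emph{path} from $v$ to $w$ of length $|\xi|=n$; the paths of length $0$ are the elements of the groups $G_v$.

Choosing one element in each right orbit of $\Msf$ gives a graph with adjacency matrix $A(\Msf)$. Let $\Omega_v$ be its space of infinite paths beginning at $v$. Equivalently, $\Omega_v$ is the inverse limit of the sets of right orbits of paths of length $n$ from $v$. Put $\Omega_\Msf=\bigsqcup_v\Omega_v$. A path $\xi$ from $v$ to $w$ defines an embedding $x\mapsto\xi x$ of $\Omega_w$ in $\Omega_v$, whose image $Z(\xi)$ is a \emph{tile of depth $|\xi|$}. The tiles of each depth partition $\Omega_\Msf$, and tiles form a basis of the topology.

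As in \cite{EP}, the groupoid $\G_\Msf$ consists of the triples $(\xi,\eta;x)$, where $\xi$ and $\eta$ end at the same vertex $w$ and $x\in\Omega_w$, modulo the refinements
$$(\xi,\eta;\zeta x)\sim(\xi\zeta,\eta\zeta;x)\,.$$
Two triples are equivalent when they have a common refinement. The source of $(\xi,\eta;x)$ is $\eta x$ and its range is $\xi x$. We identify a path $\xi$ with the bisection $\{(\xi,1;x):x\in\Omega_w\}$, so that concatenation is the product of bisections. Every bisection is a finite disjoint union of bisections $\xi\eta^{-1}$. The \emph{degree} cocycle is $\rho(\xi,\eta;x)=|\xi|-|\eta|$.

\begin{definition}
A system $\Msf$ is \emph{admissible} if the groups $G_v$ are finitely generated, $A(\Msf)$ is irreducible and is not a permutation matrix, and no non-trivial $g\in G_v$ gives the unit bisection $\Omega_v$. A matrix of bisets is \emph{cyclic} if all its groups are infinite cyclic and all its left actions are free.
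\end{definition}

In an admissible system distinct paths give distinct bisections. The last condition for admissibility holds if each $G_v$ acts faithfully on $\Omega_v$. It also holds for cyclic systems, where a non-trivial $g\in G_v$ contains no unit at all, because $g\zeta\neq\zeta$ for every path $\zeta$.

Let $K(\Msf)=\coker(\Ide-A(\Msf))$ be the abelian group generated by $V$ with relations $v=\sum_wA(\Msf)_{v,w}\,w$. A clopen set $U$ has a class $[U]\in K(\Msf)$, obtained by cutting $U$ into tiles and adding their end vertices. Moving $U$ does not change its class.

\begin{lemma}\label{basic}
Let $\Msf$ be admissible.
\begin{enumerate}
\item There are $\lambda>1$ and a finite measure $\mu$ of full support on $\Omega_\Msf$ such that $\mu(r(U))=\lambda^{-d}\mu(s(U))$ for every bisection $U$ on which $\rho=d$.
\item The unit space has no isolated points, and every clopen set can be moved into every non-empty clopen set.
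\item Two non-empty clopen sets with the same class can be moved onto each other.
\item If every $G_v$ acts faithfully on $\Omega_v$, then $\G_\Msf$ is effective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a positive vector $y$ with $A(\Msf)y=\lambda y$, and put $\mu(Z(\xi))=\lambda^{-|\xi|}y_w$ when $\xi$ ends at $w$.

(2) Every tile contains arbitrarily many disjoint tiles ending at any given vertex.

(3) By (2), the non-empty clopen sets, up to moving, form a commutative semigroup under disjoint union in which $x+z=y$ can always be solved for $z$. Such a semigroup is a group. It is generated by the sets $\Omega_v$, which satisfy the relations of $K(\Msf)$. So $U\mapsto[U]$ identifies it with $K(\Msf)$.

(4) Suppose that $\xi$ and $\eta$ define the same embedding. Then $|\xi|=|\eta|$ by (1). Hence $\xi=\eta g$ with $g$ acting trivially, and $\xi=\eta$.
\end{proof}

\emph{Flow equivalence} of systems is the equivalence relation generated by the move \eqref{move}, with $\Nsf,\Xsf,\Ysf$ matrices of bisets. \emph{Strong shift equivalence} is generated by $\Xsf\Ysf\leftrightarrow\Ysf\Xsf$. It implies flow equivalence, since both products are obtained by a move from $\left(\begin{smallmatrix}0&\Xsf\\ \Ysf&0\end{smallmatrix}\right)$. The intermediate systems of a chain need not be admissible.

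\begin{lemma}\label{easy}
Let $\hat\Msf=\left(\begin{smallmatrix}\Nsf&\Xsf\\ \Ysf&0\end{smallmatrix}\right)$ be a system on $V\sqcup W$, and let $\Msf=\Nsf+\Xsf\Ysf$. Then $\G_\Msf$ is the restriction of $\G_{\hat\Msf}$ to the full clopen set $\bigsqcup_{v\in V}\Omega_v$. Moreover, $v\mapsto v$ defines an isomorphism $K(\Msf)\to K(\hat\Msf)$ that respects classes of clopen sets.
\end{lemma}
\begin{proof}
No two consecutive vertices of a path of $\hat\Msf$ lie in $W$. Hence its paths from $V$ to $V$ are the paths of $\Msf$, and its infinite paths visit $V$ infinitely often. This identifies $\Omega_\Msf$ with the given set, and shows that the set is full. Any triple, and any common refinement of two triples, can be refined so as to end in $V$. This identifies the groupoids. Finally, eliminating the generators in $W$ from $K(\hat\Msf)$ leaves the presentation of $K(\Msf)$.
\end{proof}

A flow equivalence from $\Msf$ to $\Msf'$ therefore induces an isomorphism $K(\Msf)\cong K(\Msf')$. We call it \emph{unital} if it takes $[\Omega_\Msf]$ to $[\Omega_{\Msf'}]$.

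\section{The classification of self-similar groupoids.}

Let $\G$ be the groupoid of an admissible system, and let $c:\G\to\ZZ$ be a continuous homomorphism. The skew product $\G\times_c\ZZ$ has unit space $\G^{(0)}\times\ZZ$. For each \emph{level} $k\in\ZZ$, an element $g\in\G$ has one lift from $(s(g),k)$ to $(r(g),k-c(g))$. Let $\tau$ be the automorphism of $\G\times_c\ZZ$ that raises all levels by one.

\begin{definition}
A \emph{frame} is a set $\K$ of non-empty bisections of $\G\times_c\ZZ$, called \emph{arrows}, that is closed under inverses and non-empty products, and in which any two sources are equal or disjoint. These sources are the \emph{cells}, and their union is the \emph{support}.
\end{definition}

A frame is thus a discrete groupoid whose objects are the cells, and we can speak of isomorphic cells and of the groups $\Aut(C)$. We call a frame \emph{finite} if it has finitely many isomorphism classes of cells. We call it \emph{cyclic} if every $\Aut(C)$ is infinite cyclic and its non-trivial elements contain no units.

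Let $[\K]$ be the set of bisections that are finite disjoint unions of arrows. It is closed under products and inverses. We define a partial order by $\K\leq\LL$ if $\K\subseteq[\LL]$. In this case every $\K$-cell is a finite union of $\LL$-cells, and the restriction of a $\K$-arrow to an $\LL$-cell in its source is an $\LL$-arrow.

\begin{lemma}\label{join}
Two frames $\K,\LL$ with a common upper bound have a least upper bound $\K\vee\LL$. Its support is the union of their supports.
\end{lemma}
\begin{proof}
Let $\N$ be an upper bound, and let $\mathcal S\subseteq[\N]$ be the inverse semigroup generated by $\K\cup\LL$. Consider the ring of sets generated by the sources of the elements of $\mathcal S$. Its members are finite unions of $\N$-cells, so they are finite unions of atoms. The ring is closed under taking preimages by elements of $\mathcal S$. Hence an element of $\mathcal S$ takes each atom in its source to an atom. The restrictions of the elements of $\mathcal S$ to the atoms in their sources form a frame above $\K$ and $\LL$. This frame is below $\N$, and it does not depend on $\N$.
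\end{proof}

For every finite frame choose one cell in each isomorphism class. Given finite frames $\K\leq\LL$ and chosen cells $C$ of $\K$ and $C'$ of $\LL$, put
$$\Tsf(\K,\LL)_{C,C'}=\{\theta\in\LL: s(\theta)=C',\ r(\theta)\subseteq C\}\,.$$
This is an $(\Aut(C),\Aut(C'))$-biset. Its right orbits correspond to the $\LL$-cells in $C$ that are isomorphic to $C'$. The matrix $\Tsf(\K,\LL)$ is cyclic if both frames are.

If $\K\leq\LL\leq\N$ are finite, multiplication gives an isomorphism
\begin{equation}\label{trans}
\Tsf(\K,\LL)\,\Tsf(\LL,\N)\cong\Tsf(\K,\N)\,.
\end{equation}
It is onto, because the range of an $\N$-arrow in $C$ lies in an $\LL$-cell in $C$. It is injective, because $\theta\theta'=\theta_1\theta_1'$ forces $r(\theta)=r(\theta_1)$, and then $\theta_1=\theta k$ and $\theta'=k\theta_1'$ for an automorphism $k$.

For $\tau\K$ we use the translates of the cells chosen for $\K$, and we identify $\Aut(\tau C)$ with $\Aut(C)$. A finite frame with $\K\leq\tau\K$ then defines a system $\Msf(\K)=\Tsf(\K,\tau\K)$, which does not depend on the choices.

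\begin{lemma}\label{step}
If $\K\leq\LL\leq\tau\K$ are finite frames, then $\Msf(\K)=\Xsf\Ysf$ and $\Msf(\LL)=\Ysf\Xsf$, where $\Xsf=\Tsf(\K,\LL)$ and $\Ysf=\Tsf(\LL,\tau\K)$.
\end{lemma}
\begin{proof}
Apply \eqref{trans} to $\K\leq\LL\leq\tau\K\leq\tau\LL$, noting that $\Tsf(\tau\K,\tau\LL)\cong\Xsf$.
\end{proof}

We next construct frames from systems.

\begin{definition}
A \emph{positive model} of $(\G,c)$ is an admissible system $\Msf$, with an identification of $\G_\Msf$ with the restriction of $\G$ to a clopen set and a function $h:V\to\ZZ$, such that $c$ vanishes on each $g\in G_v$, is constant on each $\xi\in\Msf_{v,w}$, and
$$n(\xi):=c(\xi)+h(v)-h(w)\geq1\,.$$
\end{definition}

The number $n(\xi)$ is unchanged by the two group actions, so it has a maximum $L$. The \emph{linearization} $\Msf^\sharp$ has vertices $(v,j)$ for $0\leq j<L$, with group $G_v$. Its entry from $(v,0)$ to $(w,j)$ is $\{\xi\in\Msf_{v,w}:n(\xi)=j+1\}$. For $j\geq1$ the only entry in row $(v,j)$ is the biset $G_v$, in column $(v,j-1)$. Eliminating by \eqref{move} the vertices with $j=L-1$, then those with $j=L-2$, and so on, we return to $\Msf$. So $\Msf^\sharp$ is flow equivalent to $\Msf$, and it equals $\Msf$ if $n\equiv1$.

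\begin{lemma}\label{frame}
A positive model $\Msf$ gives a finite frame $\K\leq\tau\K$ with $\Msf(\K)=\Msf^\sharp$, which is cyclic if $\Msf$ is. It has the following properties.
\begin{enumerate}
\item Every frame $\N$ with $\K\leq\N\leq\tau^a\K$ for some $a$ is finite.
\item If $\LL$ is the frame of another positive model of $(\G,c)$, then $\LL\leq\tau^k\K$ for all large $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\G$ is minimal, there are finitely many bisections $\zeta_i$, with sources $\Omega_{v_i}$ and with $c$ constant on each, whose ranges partition $\G^{(0)}$. We choose them so that every unit bisection $\Omega_v$ is one of them. Put $\Omega_v(j)=\Omega_v\times\{h(v)+j\}$. An element $\xi\in\Msf_{v,w}$ lifts to a bisection from $\Omega_w(j)$ into $\Omega_v(j-n(\xi))$.

For $0\leq j<L$, a \emph{chart of type $(w,j)$} is the lift with source $\Omega_w(j)$ of a bisection $\zeta_i\xi$. Here $\xi$ is a path from $v_i$ to $w$, and either $|\xi|=0$, or $\xi=\xi_1\cdots\xi_k$ with $n(\xi_k)>j$.

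Take a point $x=\xi_1\xi_2\cdots$ of $\Omega_v(j')$, with $j'<L$. Let $k\geq0$ be least such that $j=j'+n(\xi_1)+\cdots+n(\xi_k)$ is non-negative. Then $j<L$, and $n(\xi_k)>j$ if $k\geq1$; conversely these conditions determine $k$. It follows that the ranges of the charts cover the images under the $\zeta_i$ of the sets $\Omega_{v_i}(j')$, $j'<L$. It also follows that two charts whose ranges meet have the same type $(w,j)$, and differ on the right by an element of $G_w$. Therefore
$$\K=\{\theta\theta'^{-1}:\theta,\theta'\text{ charts of the same type}\}$$
is a frame. Every cell is isomorphic to exactly one of the cells $\Omega_w(j)$, $0\leq j<L$, and $\Aut(\Omega_w(j))=G_w$. Every chart is an arrow.

The charts of $\tau\K$ have sources $\Omega_w(j)$ with $1\leq j\leq L$, and the condition on the last factor is $n(\xi_k)\geq j$. So a chart of $\K$ of type $(w,j)$ with $j\geq1$ is a chart of $\tau\K$. A chart $\theta$ of type $(w,0)$ is the disjoint union of the bisections $(\theta\xi)\xi^{-1}$, where $\xi$ runs over representatives of the right orbits in row $w$ of $\Msf$. Both $\theta\xi$ and $\xi$, lifted to have source $\Omega_u(n(\xi))$, are charts of $\tau\K$. This proves $\K\leq\tau\K$, and shows that $\Tsf(\K,\tau\K)=\Msf^\sharp$.

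(1) An $\N$-cell in the support of $\K$ is isomorphic to an $\N$-cell in some $\Omega_w(j)$, $0\leq j<L$. The other $\N$-cells lie in the difference of the supports of $\tau^a\K$ and $\K$. All these sets are compact, and they contain finitely many $\N$-cells.

(2) The lifts with source $\Omega_w(0)$ of the elements of $G_w$, of the elements of $\Msf$, and of the $\zeta_i$ are charts. So their lifts with source $\Omega_w(j)$ belong to $\tau^j\K$. Every bisection of $\G$ is a finite disjoint union of bisections $\zeta_i\xi\eta^{-1}\zeta_{i'}^{-1}$. Hence every bisection of $\G\times_c\ZZ$ belongs to $[\tau^k\K]$ for all large $k$.

Use primes for the data of the second model. Take finite generating sets of the groups $G'_w$, representatives of the right orbits of $\Msf'$, and the $\zeta'_i$, and lift them to have sources $\Omega'_w(L'-1)$. For large $k$ these finitely many bisections lie in $[\tau^k\K]$. So do all their translates by negative powers of $\tau$, because $\tau^{-1}\K\leq\K$. Every chart of $\LL$ is a product of such bisections and their inverses.
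\end{proof}

\begin{proposition}\label{SSE}
The linearizations of any two positive models of $(\G,c)$ are strong shift equivalent. If both models are cyclic, the chain can be taken to consist of cyclic matrices.
\end{proposition}
\begin{proof}
Let $\K$ and $\LL$ be the two frames. Translating a frame does not change its system, so by Lemma \ref{frame} we may assume that $\K\leq\LL\leq\tau^a\K$. Put
$$\N_k=\LL\vee\tau^k\K\,,\qquad0\leq k\leq a\,.$$
These frames are finite, with $\N_0=\LL$ and $\N_a=\tau^a\K$. Since $\tau\N_k=\tau\LL\vee\tau^{k+1}\K$, we have $\N_k\leq\N_{k+1}\leq\tau\N_k$. Lemma \ref{step} gives the first assertion.

Suppose now that $\K$ and $\LL$ are cyclic. Their joins need not be, so we cut the cells. For a frame $\N\leq\tau\N$ and $j\geq0$, let $\N^{[j]}$ be the frame formed by the restrictions of the $\N$-arrows to the $\tau^j\N$-cells in their sources. This operation commutes with $\tau$ and preserves the order. Moreover,
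$$\N\leq\N^{[j]}\leq\tau^j\N\qquad\text{and}\qquad\N^{[j]}\leq\N^{[j+1]}\leq\tau\N^{[j]}\,.$$
So Lemma \ref{step} applies to each pair of consecutive terms of the sequence
$$\LL,\ \LL^{[1]},\ \ldots,\ \LL^{[a]}=\N_0^{[a]},\ \N_1^{[a]},\ \ldots,\ \N_a^{[a]}=(\tau^a\K)^{[a]},\ \ldots,\ (\tau^a\K)^{[1]},\ \tau^a\K\,.$$
It remains to show that all the terms are cyclic.

Let $C$ be a cell of $\N_k^{[a]}$. It is a cell of $\tau^a\N_k\geq\tau^a\K$ that lies in the support of $\tau^a\K$, so it is contained in a cell $C_1$ of $\tau^a\K$. Since $\N_k\leq\tau^a\K$, every automorphism of $C$ is the restriction of an automorphism of $C_1$. Hence $\Aut(C)$ embeds in $\ZZ$, and its non-trivial elements contain no units. On the other hand, $C$ lies in a cell $C_0$ of $\LL$ or of $\tau^k\K$. The generator of $\Aut(C_0)$ permutes the finitely many $\N_k^{[a]}$-cells in $C_0$. A non-zero power of it restricts to a non-trivial automorphism of $C$, so $\Aut(C)\cong\ZZ$.

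For $\LL^{[j]}$ and $(\tau^a\K)^{[j]}$ the same argument applies, with $C_0=C_1$ the cell of $\LL$ or of $\tau^a\K$ that contains $C$.
\end{proof}

The next lemma shows that positivity can always be arranged.

\begin{lemma}\label{positive}
Let $\Msf$ and $\Msf'$ be admissible, and suppose that $\G_\Msf$ is identified with the restriction of $\G=\G_{\Msf'}$ to a clopen set. Let $\rho'$ be the degree of $\Msf'$. Then $\Msf$ is strong shift equivalent to a positive model of $(\G,q\rho')$, for some $q\geq1$. The chain is cyclic if $\Msf$ is. If $\rho'=\rho$ on the isotropy of $\G_\Msf$, then we can take $q=1$ and $n\equiv1$.
\end{lemma}
\begin{proof}
For every $v$, choose a tile $T$ in each $G_v$-orbit of tiles of depth one in $\Omega_v$. Let $H_T$ be the group of bisections $g|_T$ with $g\in G_v$ and $gT=T$. It is a quotient of a subgroup of finite index, so it is finitely generated. For $T\subseteq\Omega_v$ put
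$$\Xsf_{v,T}=\{g|_T:g\in G_v\}\,,\qquad\Ysf_{T,w}=\{\xi\in\Msf_{v,w}:Z(\xi)=T\}\,,$$
and let the other entries of $\Xsf$ be empty. Multiplication gives $\Xsf\Ysf\cong\Msf$. Put $\Msf^{[1]}=\Ysf\Xsf$.

By Lemma \ref{easy}, the groupoids of $\Msf$ and $\Msf^{[1]}$ are restrictions of the groupoid of $\left(\begin{smallmatrix}0&\Xsf\\ \Ysf&0\end{smallmatrix}\right)$. There the element $1|_T\in\Xsf_{v,T}$ moves $\Omega_T$ onto $T$. This identifies the groupoid of $\Msf^{[1]}$ with the restriction of $\G_\Msf$ to the union of the chosen tiles. The elements of $H_T$ become the bisections $g|_T$, and the elements of $\Msf^{[1]}$ become restrictions of elements of $\Msf$. Tiles of depth $k$ become tiles of depth $k+1$. The matrices $A(\Xsf)$ and $A(\Ysf)$ have no zero rows or columns, so $\Msf^{[1]}$ is admissible. If $\Msf$ is cyclic, so are $\Xsf$ and $\Ysf$.

Take finite symmetric generating sets of the groups $G_v$, and representatives of the right orbits of $\Msf$. Choose $m$ so that $\rho'$ is constant on the restriction of each of these bisections to each tile of depth $m$. The groups permute these tiles, so the same holds for all elements of the groups and of $\Msf$. After repeating the above construction $m$ times, we may therefore assume that $\rho'$ is constant on every path of $\Msf$.

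Let $\mu$ and $\lambda$ be given by Lemma \ref{basic}(1) for $\Msf'$. An element $g\in G_v$ has source and range $\Omega_v$, so $\rho'(g)=0$. A path $\xi$ of positive length from $v$ to $v$ moves $\Omega_v$ onto a proper clopen subset of itself. So $\lambda^{-\rho'(\xi)}<1$, that is, $\rho'(\xi)\geq1$.

Let $q$ be the number of vertices, and give $\xi\in\Msf_{v,w}$ the weight $q\rho'(\xi)-1$. Simple cycles have length at most $q$, so every cycle has non-negative weight. Hence there is a least weight of a path beginning at $v$, the paths of length $0$ included. Call it $-h(v)$. Then $-h(v)\leq q\rho'(\xi)-1-h(w)$, which says that $n(\xi)\geq1$.

Finally suppose that $\rho'=\rho$ on the isotropy. Evaluating at the fixed point of a cycle $\xi$ gives $\rho'(\xi)=|\xi|$, so we can take $q=1$. Then the sum of $n$ along any cycle is its length. Since $n\geq1$ and every element of $\Msf$ lies on a cycle, $n\equiv1$.
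\end{proof}

\begin{theorem}\label{general}
Let $\Msf$ and $\Msf'$ be admissible systems.
\begin{enumerate}
\item $\G_\Msf$ and $\G_{\Msf'}$ are Kakutani equivalent if and only if $\Msf$ and $\Msf'$ are flow equivalent.
\item $\G_\Msf$ and $\G_{\Msf'}$ are isomorphic if and only if there is a unital flow equivalence from $\Msf$ to $\Msf'$.
\item If an isomorphism between restrictions of $\G_\Msf$ and $\G_{\Msf'}$ to non-empty clopen sets preserves the degree on the isotropy, then $\Msf$ and $\Msf'$ are strong shift equivalent.
\end{enumerate}
If $\Msf$ and $\Msf'$ are cyclic, all these chains can be taken to consist of cyclic matrices.
\end{theorem}
\begin{proof}
Suppose that a flow equivalence is given. The property in Lemma \ref{basic}(2) holds for a groupoid with compact unit space if and only if it holds for a restriction to a full clopen set. By Lemma \ref{easy} it holds for every groupoid in the chain. So we can carry the set $\Omega_\Msf$ along the chain, moving it into the smaller unit space whenever vertices are eliminated. We obtain a non-empty clopen set $U\subseteq\Omega_{\Msf'}$ such that $\G_\Msf\cong(\G_{\Msf'})_U$ and $[U]$ is the image of $[\Omega_\Msf]$. This is a Kakutani equivalence. If the chain is unital, then $U$ can be moved onto $\Omega_{\Msf'}$ by Lemma \ref{basic}(3), and the groupoids are isomorphic.

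Conversely, suppose that $(\G_\Msf)_U\cong(\G_{\Msf'})_{U'}$ with $U$ non-empty. Moving $\Omega_\Msf$ into $U$, we identify $\G_\Msf$ with a restriction of $\G=\G_{\Msf'}$. In case (2) we use the given isomorphism, so that $\Omega_\Msf=\Omega_{\Msf'}$. By Lemma \ref{positive}, $\Msf$ is strong shift equivalent to a positive model $\Msf_1$ of $(\G,q\rho')$. The system $\Msf'$ is also a positive model, with $h=0$ and $n\equiv q$. By Proposition \ref{SSE}, $\Msf_1^\sharp$ and $\Msf'^\sharp$ are strong shift equivalent. Hence $\Msf$ and $\Msf'$ are flow equivalent, through cyclic matrices if both are cyclic. In case (3) we have $\Msf_1^\sharp=\Msf_1$ and $\Msf'^\sharp=\Msf'$, so the whole chain is a strong shift equivalence.

Every vertex in this chain comes with a clopen subset of $\G^{(0)}$. It is a tile in Lemma \ref{positive}, the set $\Omega_v$ for a vertex $(v,j)$ of a linearization, and the projection of the cell for a frame. In each of the systems, the set of a vertex is partitioned into moved copies of the sets of the vertices, as prescribed by its row. So taking classes in $K(\Msf')$ commutes with the isomorphisms of Lemma \ref{easy}. The chain therefore takes $v\in K(\Msf)$ to the class of $\Omega_v$ in $K(\Msf')$. In case (2) it is unital.
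\end{proof}

\section{The Katsura-Exel-Pardo groupoid.}

A transitive $(\ZZ,\ZZ)$-biset is determined by its number $a$ of right orbits and by the integer $b$ such that $a\cdot\xi=\xi\cdot b$. Its left action is free exactly when $b\neq0$, and then we denote it by $[a,b]$.

An integer $m$ fixes a right orbit of the product of $[a,b]$ and $[c,d]$ if and only if $a\mid m$ and $c\mid mb/a$. This means that $ac/g$ divides $m$, where $g=\gcd(b,c)$, and it gives formula \eqref{product}. So cyclic matrices of bisets are the matrices over $R^+$. Changing the generators of the groups conjugates a system by a diagonal matrix with entries $[1,\pm1]$, and this is a strong shift equivalence over $R^+$.

The self-similar action of a pair $(\Asf,\Bsf)$ is defined in \cite{EP,Ort} by division with remainder: $m$ takes the edge $e_{i,j,n}$ to $e_{i,j,l}$ with restriction $k$, where
$$m\Bsf_{i,j}+n=k\Asf_{i,j}+l\,,\qquad0\leq l<\Asf_{i,j}\,.$$
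If $\Asf_{i,j}\neq0$, the corresponding biset is the set $\ZZ$ with $m\cdot x\cdot k=m\Bsf_{i,j}+x+k\Asf_{i,j}$. It splits into $g=\gcd(\Asf_{i,j},\Bsf_{i,j})$ copies of $[\Asf_{i,j}/g,\Bsf_{i,j}/g]$. Hence $\G_{\Asf,\Bsf}=\G_{\Msf(\Asf,\Bsf)}$.

\begin{proof}[Proof of the Main Theorem]
The systems $\Msf(\Asf,\Bsf)$ and $\Msf(\Asf',\Bsf')$ are admissible and cyclic, so Theorem \ref{general} applies.
\end{proof}

From now on all pairs are as in the Main Theorem. An integer $m$ fixes a path $\gamma$ of the graph only if $m\Bsf_\gamma/\Asf_\gamma\in\ZZ$, where $\Asf_\gamma$ and $\Bsf_\gamma$ are the products of the entries along $\gamma$. So by Lemma \ref{basic}(4), $\G_{\Asf,\Bsf}$ is effective whenever $\Bsf_\gamma/\Asf_\gamma\notin\ZZ$ for some cycle $\gamma$.

Write $\langle x\rangle$ for the basis element of $\ZZ[\QQ^\times]$ given by $x\in\QQ^\times$. By \eqref{product}, the formula $\chi([a,b])=a\langle b/a\rangle$ defines a ring homomorphism $\chi:R\to\ZZ[\QQ^\times]$.

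\begin{corollary}\label{det}
The element
$$\Delta_{\Asf,\Bsf}=\det\Big(\Ide-\big(\Asf_{i,j}\langle\Bsf_{i,j}/\Asf_{i,j}\rangle\big)_{i,j}\Big)\in\ZZ[\QQ^\times]\,,$$
where the entries with $\Asf_{i,j}=0$ are read as $0$, is an invariant of Kakutani equivalence. In particular, so are $\det(\Ide-\Asf)$ and $\det(\Ide-\Bsf)$.
\end{corollary}
\begin{proof}
We have $\Delta_{\Asf,\Bsf}=\det(\Ide-\chi(\Msf(\Asf,\Bsf)))$. The move \eqref{move} replaces $\Ide-\Msf$ by the Schur complement of an identity block, so it preserves this determinant. For the last claim, substitute $\langle x\rangle\mapsto1$ and $\langle x\rangle\mapsto x$.
\end{proof}

\begin{example}
For odd $k\geq3$ let
$$\Asf=\begin{pmatrix}2&1\\2&2\end{pmatrix}\,,\qquad\Bsf_k=\begin{pmatrix}k&1\\(k-1)^2+1&k\end{pmatrix}\,.$$
Then $\det(\Ide-\Asf)=\det(\Ide-\Bsf_k)=-1$. The groupoids $\G_{\Asf,\Bsf_k}$ are effective, and all their homology groups vanish by \cite{Ort}. They are pairwise not Kakutani equivalent, since $\langle k/2\rangle$ is the only term with coefficient $-4$ in
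$$\Delta_{\Asf,\Bsf_k}=\big(1-2\langle k/2\rangle\big)^2-2\big\langle((k-1)^2+1)/2\big\rangle\,.$$
\end{example}

\begin{corollary}\label{williams}
Let $\Asf$ and $\Asf'$ be irreducible non-negative integer matrices that are not permutation matrices. Then $\G_{2\Asf,\Asf}$ and $\G_{2\Asf',\Asf'}$ are Kakutani equivalent if and only if the two-sided edge shifts of $\Asf$ and $\Asf'$ are conjugate.
\end{corollary}
\begin{proof}
By \cite{Wil}, conjugacy is the same as strong shift equivalence over $\ZZ_+$. We have $\Msf(2\Asf,\Asf)=[2,1]\Asf$, so such an equivalence gives one over $R^+$.

Conversely, take a flow equivalence over $R^+$ and apply the homomorphism $[a,b]\mapsto|b|\,t^{v_2(a/b)}$, where $v_2$ is the $2$-adic valuation. We obtain a flow equivalence from $t\Asf$ to $t\Asf'$ over $\ZZ_+[t,t^{-1}]$. A matrix over this semiring is a system with trivial groups and with an integer label on each edge. The labels define a cocycle on its groupoid, and the identification in Lemma \ref{easy} preserves this cocycle. Moving clopen sets preserves its values on the isotropy. At both ends of the chain the cocycle is the degree.

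So the first part of the proof of Theorem \ref{general} gives an equivalence between the groupoids of $\Asf$ and $\Asf'$ that preserves the degree on the isotropy. By Theorem \ref{general}(3) these two systems are strong shift equivalent. Counting right orbits gives a strong shift equivalence over $\ZZ_+$.
\end{proof}

We now turn to the algebraic form of the classification. Fix a finite set $\Sigma$ of primes, and let $S$ be the multiplicative monoid that it generates. Let $R_\Sigma$ be the subring of $R$ spanned by the $[a,b]$ with $a,b\in S$. Write $x\geq y$ if $x-y\in R^+$, and put
$$\omega=2+\sum_{p\in\Sigma}\big([p,1]+[1,p]\big)\,.$$
Since $[a,b]=[a,1][1,b]$, every element of $R_\Sigma$ is at most $\omega^k$ for all large $k$.

A square matrix over $R_\Sigma$ is \emph{large} if all its entries are at least $\omega$. Two square matrices $P,P'$ over $R_\Sigma$ are \emph{stably equivalent} if $U(P\oplus\Ide_k)V=P'\oplus\Ide_l$ for some $k,l$ and some products $U,V$ of elementary matrices over $R_\Sigma$. For $\Sigma=\emptyset$ the ring is $\ZZ$, and the invariants of stable equivalence are the cokernel and the determinant.

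\begin{theorem}\label{franks}
Let $\Msf=\Ide+D$ and $\Msf'=\Ide+D'$, where $D$ and $D'$ are large. Then $\G_\Msf$ and $\G_{\Msf'}$ are Kakutani equivalent if and only if $\Ide-\Msf$ and $\Ide-\Msf'$ are stably equivalent. Moreover, from any square matrix $P$ over $R_\Sigma$ one can compute such an $\Msf$ with $\Ide-\Msf$ stably equivalent to $P$, and a pair $(\Asf,\Bsf)$ with $\Msf(\Asf,\Bsf)$ flow equivalent to $\Msf$.
\end{theorem}
\begin{proof}
Let $a_\Sigma$ denote the largest divisor of $a$ in $S$. By \eqref{product}, the map $[a,b]\mapsto(a/a_\Sigma)[a_\Sigma,b_\Sigma]$ is a ring retraction of $R$ onto $R_\Sigma$ that preserves positivity. So by Theorem \ref{general}, a Kakutani equivalence gives a flow equivalence over $R_\Sigma\cap R^+$. Each move is a stable equivalence of the matrices $\Ide-\Msf$, being a Schur complement. So is a permutation of the indices, by the Whitehead lemma.

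For the converse, write $D\approx D'$ if $\Ide+D$ and $\Ide+D'$ are flow equivalent. We write $D_j$ for row $j$ of $D$ and $e_j$ for the standard row vectors. Let $E^+$ be the monoid generated by the elementary matrices with non-negative entries.

\emph{Step 1. If $i\neq j$ and $D_{i,j}\geq x\geq0$, then adding $xD_j$ to $D_i$ preserves the $\approx$-class.} Write $\Ide+D=\Nsf+e_i^txe_j$, and put $\Xsf=(\Nsf\mid e_i^tx)$ and $\Ysf=\left(\begin{smallmatrix}\Ide\\e_j\end{smallmatrix}\right)$. Then $\Xsf\Ysf=\Ide+D$. Eliminating the last vertex of $\Ysf\Xsf$ gives $\Nsf+e_i^tx\Nsf_j=\Ide+D+e_i^txD_j$, as required. In the same way we may add column $i$, multiplied by $x$ on the right, to column $j$.

\emph{Step 2. If $D$ is large and $U,V\in E^+$, then $D\approx UDV$.} Let $x\geq0$. By Step 1 we can add $\omega D_j$, $\omega^2D_j$, \ldots, $\omega^kD_j$ to $D_i$ in turn, since after the $l$-th addition the $(i,j)$ entry is at least $\omega^{l+1}$. For large $k$ we can then add $xD_j$. The same matrix is reached from the large matrix $D+e_i^txD_j$ by the first $k$ additions. Columns are treated alike.

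\emph{Step 3.} Let $F$ be large and let $P$ be any square matrix over $R_\Sigma$. For non-negative $X,Y$ with big enough entries, the matrix
\begin{equation}\label{FP}
\begin{pmatrix}\Ide&0\\X&\Ide\end{pmatrix}\begin{pmatrix}F&0\\0&P\end{pmatrix}\begin{pmatrix}\Ide&Y\\0&\Ide\end{pmatrix}=\begin{pmatrix}F&FY\\XF&P+XFY\end{pmatrix}
\end{equation}
is large. By Step 2, two choices $(X,Y)$ and $(X',Y')$ making it large give the same $\approx$-class as $(X+X',Y+Y')$. Denote this class by $\{F;P\}$. If $U\in E^+$, multiplying \eqref{FP} on the left by $\Ide\oplus U$ gives a matrix of the same form for $UP$. So $\{F;UP\}=\{F;P\}$, and likewise on the right. Since $E^+$ generates the elementary group, $\{F;P\}$ is unchanged by all elementary operations on $P$.

\emph{Step 4. We have $\{F;P\oplus(-1)\}=\{F;P\}$, also when $P$ is empty.} Let $Q$ be the large matrix \eqref{FP}, and let $1$ be an index of $F$. By the move \eqref{move},
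$$Q\approx\begin{pmatrix}Q-e_1^tQ_1&e_1^t\\Q_1&-1\end{pmatrix}\,.$$
Add the first column to the last, then the last row to the first, and then the first row to the last. Step 1 allows all three operations. The result is the large matrix
$$\begin{pmatrix}Q&Qe_1^t\\2Q_1&2Q_{1,1}-1\end{pmatrix}\,.$$
This is \eqref{FP} for $P\oplus(-1)$, with a row $2e_1$ added to $X$ and a column $e_1^t$ added to $Y$.

\emph{Step 5. If $F$ and $D$ are both large, then $\{F;D\}=\{D;F\}$.} Put $Z=F\oplus D$. Both classes are represented by large matrices $UZV$ with $U,V\in E^+$. Choose $U_0,V_0\in E^+$ with all entries at least $1$. Then $U_0Z$ and $ZVV_0$ are large, and Step 2 gives
$$UZV\approx UZVV_0\approx ZVV_0\approx U_0ZVV_0\approx U_0Z\,.$$
The last matrix does not depend on $U$ and $V$.

Now fix a large $2\times2$ matrix $F\in E^+$. Since $-\Ide_2$ is a product of elementary matrices, the $\approx$-class of a large matrix $D$ is
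$$\{D;-\Ide_2\}=\{D;F\}=\{F;D\}\,.$$
By Steps 3 and 4 this depends only on the stable equivalence class of $-D=\Ide-\Msf$. The converse now follows from Theorem \ref{general}.

Finally, given $P$, let $D$ be the large matrix \eqref{FP} for $F$ and $-P$. Then $-D$ is stably equivalent to $P$. Write the entries of $\Msf=\Ide+D$ as sums of terms $[a,1][1,b]$, and introduce one new index for each term. This gives $\Msf=\Xsf\Ysf$, where the non-zero entries of $\Xsf$ are the $[a,1]$ and those of $\Ysf$ are the $[1,b]$. Then $\left(\begin{smallmatrix}0&\Xsf\\ \Ysf&0\end{smallmatrix}\right)=\Msf(\Asf,\Bsf)$ for a pair as in the Main Theorem.
\end{proof}

Over $\ZZ$, stable equivalence is decided by the Smith normal form. The ring $R_\Sigma$ behaves very differently, because it can simulate a counter machine.

\begin{theorem}\label{undec}
There are a pair $(\Asf,\Bsf)$ and a computable sequence of pairs $(\Asf_n,\Bsf_n)$ whose groupoids are all effective, have isomorphic homology groups and have the same determinant $\Delta$, and for which
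$$\{n:\G_{\Asf_n,\Bsf_n}\text{ is Kakutani equivalent to }\G_{\Asf,\Bsf}\}$$
is not computable.
\end{theorem}
\begin{proof}
By \cite{Min}, there is a deterministic machine with finitely many states and with counters $1,\ldots,d-1$, for which it is undecidable whether it halts from the state $s_0$ with counters $(n,0,\ldots,0)$. Each non-halting state $s$ carries an instruction of one of two kinds:
\begin{itemize}
\item add one to counter $j$ and go to $s'$;
\item if counter $j$ is zero go to $s'$, and otherwise subtract one from it and go to $s''$.
\end{itemize}
We add a counter $d$ that increases at every step, so that no configuration is periodic.

Let $\Sigma=\{p_1,\ldots,p_d\}$ and $\nu=p_1\cdots p_d$, and encode the counter values $(c_j)$ by $m=\prod_jp_j^{c_j}\in S$. The free abelian group $W$ with basis $(\delta_m)_{m\in S}$ is a right $R_\Sigma$-module, where $\delta_m[a,b]=a\,\delta_{mb/a}$ if $a\mid m$, and $\delta_m[a,b]=0$ otherwise. The element $z_j=p_j-[p_j,p_j]$ multiplies $\delta_m$ by $p_j$ if $c_j=0$, and annihilates it otherwise.

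Let $T$ be the matrix indexed by the states whose row $s$ is
$$[1,p_d][1,p_j]\,e_{s'}\qquad\text{or}\qquad[1,p_d]\big(z_je_{s'}+[p_j,1]e_{s''}\big)\,,$$
according to the instruction at $s$, and is zero if $s$ is halting. Then $T$ takes a configuration $\delta_me_s$ to the next one multiplied by an element of $S$, and it takes halting configurations to $0$. Choose a prime $\ell\notin\Sigma$ and put
$$\Pi=z_1\cdots z_d\,,\quad u_n=\Pi\,[1,p_1^n]\,e_{s_0}\,,\quad P=\begin{pmatrix}\Ide-T&0\\0&0\end{pmatrix}\,,\quad P_n=\begin{pmatrix}\Ide-T&0\\\ell u_n&0\end{pmatrix}\,.$$

We have $\Pi[a,b]=0$ for $a>1$, so $\delta_m\mapsto\Pi[1,m]$ is a homomorphism of right modules $W\to R_\Sigma$. If the machine halts on input $n$, it follows that $u_nT^k=0$ for some $k$. Then $u_n=u_n(\Ide+T+\cdots+T^{k-1})(\Ide-T)$, and $P_n$ is stably equivalent to $P$.

Suppose that the machine does not halt on input $n$. The cokernel of a matrix acting on row vectors over $W[1/\nu]$ is an invariant of stable equivalence. The graph of configurations is a forest, as the machine is deterministic and has no periodic configuration. So the cokernel of $\Ide-T$ is a free $\ZZ[1/\nu]$-module, with one basis element for each tree that contains no halting configuration. Hence the cokernel of $P$ is torsion-free. The last row of $P_n$ adds a single relation, which kills $\ell$ times the basis element containing the initial configuration. So the cokernel of $P_n$ has an element of order $\ell$, and $P_n$ is not stably equivalent to $P$.

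Let $(\Asf,\Bsf)$ and $(\Asf_n,\Bsf_n)$ be the pairs obtained from $P$ and $P_n$ by Theorem \ref{franks}. Their groupoids are Kakutani equivalent exactly when the machine halts on input $n$. They are effective, since each has a cycle with $\Bsf_\gamma/\Asf_\gamma=1/p_1$. Finally $\chi(\Pi)=0$, so $\chi(P_n)=\chi(P)$. Hence the determinants agree, and so do the kernels and cokernels of $\Ide-\Asf_n$ and $\Ide-\Bsf_n$. These determine the homology by \cite{Ort}.
\end{proof}

\section{Final remarks}

A self-similar group $G$, acting faithfully on the tree of words over $d\geq2$ letters, is a system $\Msf_G$ with one vertex. It is admissible when $G$ is finitely generated, and $K(\Msf_G)=\ZZ/(d-1)$. Its groupoid is a minimal groupoid of germs, whose topological full group is the \emph{Röver-Nekrashevych group} $V_d(G)$.

\begin{corollary}\label{RN}
Let $G$ and $H$ be finitely generated self-similar groups over $d$ and $d'$ letters. Then $V_d(G)\cong V_{d'}(H)$ if and only if there is a unital flow equivalence from $\Msf_G$ to $\Msf_H$. If $G$ and $H$ are level-transitive, their groupoids are Kakutani equivalent if and only if $\Msf_G$ and $\Msf_H$ are strong shift equivalent.
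\end{corollary}
\begin{proof}
Two minimal groupoids of germs on Cantor sets are isomorphic if and only if their topological full groups are isomorphic. This is a consequence of Rubin's theorem; see \cite{Nek19}, and \cite[Theorem 3.10]{Mat} for the Hausdorff case. The first claim now follows from Theorem \ref{general}(2).

Suppose that both groups are level-transitive and that the groupoids are Kakutani equivalent. Then every system constructed from $\Msf_G$ in Lemma \ref{positive} has one vertex and a transitive biset. So on the last of them $\rho'$ takes a single value $k\geq1$. The measure of its unit space is the sum of the measures of $d$ tiles, which gives $d=(d')^k$. By symmetry $d'$ is a power of $d$, so $k=1$. Hence the equivalence preserves the degree, and Theorem \ref{general}(3) applies. The converse is part of Theorem \ref{general}(1).
\end{proof}

In \cite{Nek18} an expanding self-covering $f$ is given the Röver-Nekrashevych group of its iterated monodromy group, and this group is stated to determine $f$ up to topological conjugacy. The following example shows that conjugacy is too fine a relation, and that the moves in Corollary \ref{RN} are needed already for tori.

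\begin{example}\label{torus}
Let $\mathcal O=\ZZ[\alpha]$ with $\alpha^2-\alpha+6=0$, the ring of integers of $\QQ(\sqrt{-23})$. Let $\mathfrak p=(2,\alpha)$ and $\mathfrak a=\mathfrak p^4$. The only elements of norm $16$ are $\pm4$, and $2$ splits, so $\mathfrak a$ is not principal. Multiplication by $\alpha$ defines expanding self-coverings of degree $6$ of the tori $\mathbb C/\mathcal O$ and $\mathbb C/\mathfrak a$. They are not conjugate, because their first homology groups $\mathcal O$ and $\mathfrak a$ are not isomorphic as $\ZZ[\alpha]$-modules.

The iterated monodromy groups are $\mathcal O$ and $\mathfrak a$, acting by translations on $\hat{\mathcal O}=\varprojlim\mathcal O/\alpha^n\mathcal O$ and on the closure $\hat{\mathfrak a}$ of $\mathfrak a$ in it. Since $\alpha^4\mathcal O\subseteq\mathfrak a$, both groupoids consist of the germs of the maps $x\mapsto\alpha^kx+y$ with $k\in\ZZ$ and $y\in\mathcal O[1/\alpha]$. So the second groupoid is the restriction of the first to $\hat{\mathfrak a}$. This set is a union of $6^4/16=81$ tiles, and $81\equiv1\pmod5$. By Lemma \ref{basic}(3) it can be moved onto $\hat{\mathcal O}$. Hence $V_6(\mathcal O)\cong V_6(\mathfrak a)$.
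\end{example}

\end{document}
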